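\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\BH}{\mathsf B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[2]
\title[A maximum principle for Bohnenblust--Hille constants]{A maximum principle for Bohnenblust--Hille constants on the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bohnenblust--Hille inequality, Hamming cube, maximum principle, Loomis--Whitney inequality}

\begin{document}
\begin{abstract}
We give a short proof of Ivanisvili's theorem that the Bohnenblust--Hille
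constants of the Hamming cube are bounded by a power of the degree. For
$f:\{-1,1\}^n\to\mathbb C$ of degree at most $m$, in any dimension $n$, it yields
\[
\left(\sum_{|S|\le m}|\widehat f(S)|^{2m/(m+1)}\right)^{(m+1)/(2m)}
\le 10m^{4}\|f\|_\infty .
\]
The random partitions, hypercontractivity and contraction estimates of the
earlier proofs are replaced by the second derivative test on $[-1,1]^n$.
\end{abstract}
\maketitle

\section{Introduction and main results}

Write a complex-valued function on the Hamming cube $Q_n=\{-1,1\}^n$ as a
Walsh polynomial,
\begin{equation}\label{eq:walsh}
f(x)=\sum_{S\subseteq[n]}\widehat f(S)\prod_{i\in S}x_i .
\end{equation}
Its degree is the largest size of a set $S$ with $\widehat f(S)\ne0$, and
$\|f\|_\infty$ is the maximum of $|f|$ on $Q_n$. For $r\ge1$ set
\[
q_r=\frac{2r}{r+1},\qquad\text{so that}\qquad
\frac2{q_r}=1+\frac1r,\qquad q_r-1=\frac{r-1}{r+1}.
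\]
The Bohnenblust--Hille constant $\BH_m$ of the cube is the supremum of
$\|\widehat f\|_{\ell_{q_m}}/\|f\|_\infty$ over all $n$ and all nonzero $f$ of
degree at most $m$.

Inequalities of this kind begin with Littlewood's $4/3$ inequality for
bilinear forms \cite{Lit30}, which Bohnenblust and Hille \cite{BH31} extended
to all degrees in their work on Dirichlet series. Constants of size
$\exp(O(\sqrt{m\log m}))$ were obtained on the polydisc by Bayart, Pellegrino,
and Seoane-Sep\'ulveda \cite{BPS14}, and on the cube by Defant, Masty\l o, and
P\'erez \cite{DMP19}. The growth of $\BH_m$ matters in learning theory, where
it enters the sample bound of Eskenazis and Ivanisvili \cite{EI22}.

In August 2026, Pellegrino and Teixeira \cite{PT26} proved a polynomial bound
on the polydisc. Ivanisvili \cite{Iva26} carried their method to the cube and
showed that $\BH_m\le Km^{27}$ for an absolute constant $K$. Slote and Volberg
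\cite{SV26} treated products of cyclic groups, with exponent $7$ in the case
of the cube, and Slote, Tseng, and Volberg \cite{STV26} reached the exponent
$2.943$. The best bound we know of is $\BH_m\le Km^{5/2}(1+\log m)^3$, due to
Barbosa, N\'u\~nez-Alarc\'on, Pellegrino, and Raposo \cite{BNPR26}. These four
papers follow a common plan. One partitions the coordinates at random, keeps
the monomials that split nearly evenly, and interpolates between mixed norms
on the blocks. Hypercontractivity then leads back to restrictions of $f$, and
one checks that the product of all gains and losses is less than $1$.

The proof given here follows a different plan. We regard $f$ as a polynomial
on $[-1,1]^n$ and attach to each level $r$ a function $N_r(x)$, whose value at
the origin is the squared $\ell_{q_r}$ norm of the coefficients on that level.
Up to a smoothing, differentiating twice gives
\[
LN_r\ge(r-1)N_{r+1}-(r+1)N_r,
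\qquad L=\frac12\sum_{i=1}^n(1-x_i^2)\,\partial_i^2 .
\]
These inequalities telescope. Since $L\Phi\le0$ wherever a function $\Phi$
attains its maximum, all higher levels are bounded in terms of the second.
The only results we quote without proof are Littlewood's bilinear inequality
and Bernstein's inequality for trigonometric polynomials, and they are needed
only on the first two levels.

Several ideas come from earlier work. Estimating a weighted square sum of all
levels at once is the idea of \cite{PT26}, and the reduction \eqref{eq:reduce}
to such a sum is taken from \cite{Iva26}. Bernstein's inequality is used on low
levels in \cite{STV26,SV26}. Our passage from $r$ to $r+1$ is modeled on the
induction for multilinear forms in \cite{BPS14}. In it, \eqref{eq:blei} is a
form of Blei's mixed-norm inequality \cite{Blei79,BPS14}, and the calculus
inequality \eqref{eq:h} is the infinitesimal counterpart of Bonami's two-point
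inequality \cite{Bon70}. Derivatives of $f$ inside the solid cube are a
standard tool; see, for instance, Eldan and Gross \cite{EG22}. Applying a
maximum principle to an auxiliary function built from derivatives is
Bernstein's method in elliptic equations. To our knowledge, the differential
inequality above and its use in this problem are new.

We obtain \cite[Theorem~1.1]{Iva26} with $4$ in place of $27$ and an explicit
constant.

\begin{theorem}\label{thm:main}
Let $1\le m\le n$. If $f:Q_n\to\mathbb C$ has degree at most $m$, then
\[
\left(\sum_{|S|\le m}|\widehat f(S)|^{2m/(m+1)}\right)^{(m+1)/(2m)}
\le10m^4\|f\|_\infty .
\]
\end{theorem}

As in \cite{Iva26}, this comes from a bound on the level norms
\[
\cS_r(f)=\left(\sum_{|S|=r}|\widehat f(S)|^{q_r}\right)^{1/q_r}.
\]
The next statement contains \cite[Theorem~1.2]{Iva26}.

\begin{theorem}\label{thm:weighted}
Under the hypotheses of Theorem~\ref{thm:main},
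\[
\cW(f):=\left(\sum_{r=1}^m\frac{\cS_r(f)^2}{r^4}\right)^{1/2}
\le6m^2\|f\|_\infty .
\]
For real-valued $f$, the constant $6$ can be replaced by $3$.
\end{theorem}

The application to influences in \cite[Corollary~1.3]{Iva26} carries over, with
$m^8$ in place of $m^{54}$. Recall that
$\operatorname{Var}(f)=\sum_{S\ne\varnothing}|\widehat f(S)|^2$ and
$\operatorname{Inf}_i(f)=\sum_{S\ni i}|\widehat f(S)|^2$.

\begin{corollary}\label{cor:AA}
Let $f:Q_n\to[-1,1]$ have degree at most $m$, where $1\le m\le n$. If
$|\widehat f(S)|$ depends only on $|S|$, then
$\operatorname{Inf}_i(f)\ge\operatorname{Var}(f)^2/(9m^8)$ for all $i\in[n]$.
\end{corollary}

Section~\ref{sec:proof} contains the proof of both theorems, and
Section~\ref{sec:AA} that of the corollary.

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:weighted}]
Since $q_r\le q_m$ for $r\le m$, H\"older's inequality and the bound
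$m^{1/(2m)}\le\sqrt2$ give
\begin{equation}\label{eq:reduce}
\|\widehat f\|_{\ell_{q_m}}
\le|\widehat f(\varnothing)|+m^{1/(2m)}\left(\sum_{r=1}^m\cS_r(f)^2\right)^{1/2}
\le\|f\|_\infty+\sqrt2\,m^2\,\cW(f).
\end{equation}
As $1+6\sqrt2<10$, Theorem~\ref{thm:main} follows from
Theorem~\ref{thm:weighted}. Moreover,
$\cW(f)\le\cW(\operatorname{Re}f)+\cW(\operatorname{Im}f)$. So let $f$ be real,
of degree at most $m$, with $\|f\|_\infty\le1$. We must show that
$\cW(f)\le3m^2$.

Extend $f$ to $\mathbb R^n$ by \eqref{eq:walsh}. It is affine in each variable,
so $|f|\le1$ on $[-1,1]^n$. For $A\subseteq[n]$ and $x\in[-1,1]^n$, put
$\partial_A=\prod_{i\in A}\partial_i$ and
\[
w_A(x)=\prod_{i\in A}(1-x_i^2),\qquad
N_r(x)=\left(\sum_{|A|=r}w_A(x)\,|\partial_Af(x)|^{q_r}\right)^{1+1/r}.
\]
Then $N_r(0)=\cS_r(f)^2$, because $\partial_Af(0)=\widehat f(A)$, and
$N_{m+1}\equiv0$. We abbreviate $A\cup\{i\}$ and $A\setminus\{i\}$ to $A+i$ and
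$A-i$.

\medskip\noindent\emph{The first two levels.}
Bernstein's inequality \cite[Section~5.1]{BE95} says that
$\sup|T'|\le m\sup|T|$ for every trigonometric polynomial $T$ of degree at most
$m$. Littlewood's inequality \cite{Lit30} says that every real matrix $(b_{ij})$
satisfies
\begin{equation}\label{eq:littlewood}
\left(\sum_{i,j=1}^n|b_{ij}|^{4/3}\right)^{3/4}
\le\sqrt2\max_{y,z\in Q_n}\left|\sum_{i,j=1}^nb_{ij}y_iz_j\right| ;
\end{equation}
the value $\sqrt2$ comes from the sharp Khinchin constant \cite{Sza76}.

The function $F(\theta)=f(\cos\theta_1,\dots,\cos\theta_n)$ is bounded by $1$.
It is a linear combination of $\cos(k\cdot\theta)$ and $\sin(k\cdot\theta)$ with
$k\in\mathbb Z^n$ and $\sum_i|k_i|\le m$, and so are its directional
derivatives. On a line with direction in $Q_n$, any such combination is a
trigonometric polynomial of degree at most $m$. Bernstein's inequality, applied
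once and then again, gives
\[
\left|\sum_iy_i\,\partial_iF\right|\le m,\qquad
\left|\sum_{i,j}y_iz_j\,\partial_i\partial_jF\right|\le m^2
\qquad(y,z\in Q_n).
\]
At $\theta=(\pi/2,\dots,\pi/2)$ we have $\partial_iF=-\widehat f(\{i\})$. At a
general point, with $x_i=\cos\theta_i$ and $|A|=2$, we have
$|\partial_AF|^{4/3}=w_A^{2/3}|\partial_Af|^{4/3}\ge w_A|\partial_Af|^{4/3}$.
Choosing the signs $y_i$ in the first bound, and applying
\eqref{eq:littlewood} to the Hessian of $F$, we get
\begin{equation}\label{eq:low}
\cS_1(f)\le m,\qquad N_2\le2m^4\quad\text{on }[-1,1]^n .
\end{equation}
This settles the case $m=1$, so assume $m\ge2$.

\medskip\noindent\emph{From one level to the next.}
Fix $2\le r\le m$ and write $q=q_r$. To make $N_r$ smooth, take $\eps>0$ and set
\[
h(t)=(\eps+t^2)^{q/2},\qquad a_A=h(\partial_Af),\qquad
U=\eps+\sum_{|A|=r}w_Aa_A,\qquad N_r^\eps=U^{1+1/r}.
\]
The function $N_r^\eps$ is smooth near $[-1,1]^n$ and tends to $N_r$ uniformly
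on $[-1,1]^n$ as $\eps\to0$. With $L=\frac12\sum_i(1-x_i^2)\partial_i^2$, we
claim that
\begin{equation}\label{eq:key}
LN_r^\eps\ge(r-1)N_{r+1}-(r+1)N_r^\eps\quad\text{on }[-1,1]^n .
\end{equation}

Since $q\le2$ and $q/2-1=-q/(2r)$,
\begin{equation}\label{eq:h}
h''(t)=q\,(\eps+t^2)^{q/2-2}\bigl(\eps+(q-1)t^2\bigr)\ge q(q-1)\,h(t)^{-1/r}.
\end{equation}
Now $w_A$ depends only on the variables in $A$, and $Lw_A=-rw_A$. The function
$\partial_Af$ depends only on the variables $x_i$ with $i\notin A$, and it is
affine in each of them, with slope $\partial_{A+i}f$. Hence no cross terms
appear:
\[
L(w_Aa_A)=-rw_Aa_A
+\frac12\sum_{i\notin A}w_{A+i}\,h''(\partial_Af)\,(\partial_{A+i}f)^2 .
\]
Sum over $A$, use \eqref{eq:h}, and group the terms by $S=A+i$. This gives
\[
LU\ge-rU+\frac{q(q-1)}2\,G,\qquad\text{where}\quad
G=\sum_{|S|=r+1}w_S(\partial_Sf)^2\sum_{i\in S}a_{S-i}^{-1/r}.
\]
The function $t\mapsto t^{1+1/r}$ is convex and $1+1/r=2/q$, so the chain rule
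yields
\[
LN_r^\eps\ge\Bigl(1+\frac1r\Bigr)U^{1/r}LU
\ge-(r+1)N_r^\eps+\frac{r-1}{r+1}\,U^{1/r}G .
\]
Thus \eqref{eq:key} follows once we show that
\begin{equation}\label{eq:blei}
N_{r+1}\le\frac{U^{1/r}G}{r+1}.
\end{equation}

For this we use the Loomis--Whitney inequality \cite{LW49} in the following
form: for every $r\ge1$ and all numbers $u_A\ge0$ indexed by the $r$-element
subsets of a finite set,
\begin{equation}\label{eq:LW}
\sum_{|S|=r+1}\ \prod_{i\in S}u_{S-i}^{1/r}\le\sigma^{1+1/r},
\qquad\text{where}\quad\sigma=\sum_{|A|=r}u_A .
\end{equation}
Here is the usual induction. For $r=1$, expand $\sigma^2$. For $r\ge2$, the sets
$S=A+j$ containing a given $j$ contribute
\[
\sum_{A\not\ni j}u_A^{1/r}\prod_{i\in A}u_{A-i+j}^{1/r}
\le\sigma^{1/r}\left(\sum_{A\not\ni j}\ \prod_{i\in A}u_{A-i+j}^{1/(r-1)}\right)^{(r-1)/r}
\le\sigma^{1/r}\sum_{A\ni j}u_A ,
\]
by H\"older's inequality and the case $r-1$ applied to $B\mapsto u_{B+j}$.
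Summing over $j$ counts each $S$ on the left $r+1$ times and each $A$ on the
right $r$ times, which proves \eqref{eq:LW}.

Put $\nu_S=\prod_{i\in S}a_{S-i}^{1/r}>0$ for $|S|=r+1$. Since
$w_S=\prod_{i\in S}w_{S-i}^{1/r}$, inequality \eqref{eq:LW} with $u_A=w_Aa_A$
gives $\sum_Sw_S\nu_S\le U^{1+1/r}$. By the arithmetic--geometric mean
inequality, $\nu_S^{-1/(r+1)}\le\frac1{r+1}\sum_{i\in S}a_{S-i}^{-1/r}$.
H\"older's inequality with exponents $r+2$ and $(r+2)/(r+1)$ now gives
\begin{align*}
N_{r+1}
&=\left(\sum_Sw_S|\partial_Sf|^{\frac{2(r+1)}{r+2}}\right)^{\frac{r+2}{r+1}}\\
&\le\left(\sum_Sw_S\nu_S\right)^{\frac1{r+1}}
\sum_Sw_S(\partial_Sf)^2\,\nu_S^{-\frac1{r+1}}
\le\frac{U^{1/r}G}{r+1}.
\end{align*}
This proves \eqref{eq:blei}, and with it \eqref{eq:key}.

\medskip\noindent\emph{The maximum principle.}
Let $c_r=\binom{r+2}4^{-1}$ for $r\ge2$. Then $c_2=1$, $c_r\ge r^{-4}$, and
$(r-1)c_r=(r+3)c_{r+1}$. Define
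\[
\Phi=\sum_{r=2}^mc_rN_r,\qquad\Phi^\eps=\sum_{r=2}^mc_rN_r^\eps .
\]
Below, $f$ is fixed and $o(1)$ denotes a quantity that tends to $0$ uniformly on
$[-1,1]^n$ as $\eps\to0$. Multiply \eqref{eq:key} by $c_r$ and sum. Since
$N_{m+1}=0$,
\begin{equation}\label{eq:telescope}
L\Phi^\eps\ge\sum_{r=3}^m(r+2)c_rN_r-\sum_{r=2}^m(r+1)c_rN_r-o(1)
=\Phi-4N_2-o(1).
\end{equation}
Let $x^\eps$ maximize $\Phi^\eps$ on $[-1,1]^n$. For each $i$, either
$x_i^\eps=\pm1$ or $\partial_i^2\Phi^\eps(x^\eps)\le0$. Therefore
$L\Phi^\eps(x^\eps)\le0$, and \eqref{eq:telescope} and \eqref{eq:low} give
\[
\Phi(0)\le\Phi(x^\eps)+o(1)\le4N_2(x^\eps)+o(1)\le8m^4+o(1).
\]
Letting $\eps\to0$, we find $\Phi(0)\le8m^4$. Consequently,
\[
\cW(f)^2\le\cS_1(f)^2+\Phi(0)\le m^2+8m^4\le9m^4 .\qedhere
\]
\end{proof}

\begin{remark}
The factors $1-x_i^2$ in $L$ allow the maximum to lie on the boundary of the
cube. The weights $w_A$ are chosen to match them: $L$ turns $w_A$ into the weight
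$w_{A+i}$ needed on the next level. The sum $\Phi$ starts at $r=2$ because the
coefficient $r-1$ in \eqref{eq:key} vanishes at $r=1$.
\end{remark}

\begin{remark}
The exponent $4$ is the sum of $2$, from the two applications of Bernstein's
inequality, and $2$, from removing the weights in \eqref{eq:reduce}. We have
chosen the shortest estimate at each step. The longer arguments of
\cite{STV26,BNPR26} give smaller exponents.
\end{remark}

\section{Application to influences}\label{sec:AA}

Aaronson and Ambainis \cite{AA14} conjectured that a bounded function of degree
$m$ on the cube has a variable whose influence is at least polynomial in
$\operatorname{Var}(f)/m$. Proofs of the full conjecture have appeared in recent
preprints \cite{Tur26,HMP26}. Corollary~\ref{cor:AA} is the special case treated
in \cite{Iva26}, and the deduction below is the one given there.

\begin{proof}[Proof of Corollary~\ref{cor:AA}]
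Let $v_r$ be the sum of $\widehat f(S)^2$ over $|S|=r$. The $\binom nr$ terms of
this sum are equal, and a fraction $r/n$ of the sets contain $i$. Hence
$\operatorname{Inf}_i(f)=\sum_r rv_r/n$ and
$\cS_r(f)^2=\binom nr^{1/r}v_r\ge nv_r/r$. By the Cauchy--Schwarz inequality and
the real case of Theorem~\ref{thm:weighted},
\[
\operatorname{Var}(f)^2
\le\left(\sum_{r=1}^m\frac{rv_r}n\right)\left(\sum_{r=1}^m\frac{nv_r}r\right)
\le\operatorname{Inf}_i(f)\,m^4\,\cW(f)^2
\le9m^8\operatorname{Inf}_i(f).\qedhere
\]
\end{proof}

\end{document}
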